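\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}\newcommand{\PP}{{\mathbb P}}
\newcommand{\val}{\operatorname{val}}\newcommand{\ini}{\operatorname{ini}}
\newcommand{\an}{{\rm an}}\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofend}{\hfill$\Box$\bigskip}
\begin{document}
\title{Exact patchworking and a correspondence theorem for curves with multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a patchworking theorem for curves of any genus with any number of prescribed multiple points on a toric surface. It gives the exact number of curves with a given limit, allows parallel edges of any weight, and assumes nothing about Severi varieties. We deduce a complete correspondence theorem with positive weights. In the plane it covers one multiple point in every genus, and any number of points of multiplicity at most $m$ on curves of degree $d$ and cogenus $\delta$ through at least $2(\delta+m)d$ simple points.
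\end{abstract}

\section{Introduction}

Mikhalkin's correspondence theorem \cite{Mi} has two halves. One lists the tropical limits of the curves of given degree and genus through generic points of a toric surface. The other, a form of Viro's patchworking, counts the curves with a given limit (see also \cite{NS,Sh0}). To pass to blow-ups of toric surfaces, one needs both halves for curves with prescribed multiple points.

Shustin \cite[Theorem 2]{Sh} proved a patchworking theorem for such curves. It attaches to a pseudo-simple regular tropical curve a set of algebraic curves of known cardinality. Parallel edges which leave one vertex and pass through one multiple point must have weight $1$ and satisfy a metric inequality (conditions (T4)--(T7) there). Certain Severi varieties are assumed to be finite and regular (condition (A5)), which is verified there for at most five multiple points. The same paper asks {\it which tropical curves are limits of algebraic curves with generic multiple points}.

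Itenberg, Kharlamov and Shustin \cite{IKS} used that theorem to obtain a correspondence for special configurations on Del Pezzo surfaces of degree at least $4$. Markwig, Markwig and Shustin \cite{MMS} classified the generic tropicalizations of curves with one double point, and Kalinin \cite{Ka} found necessary conditions for a point of any multiplicity. Neither work prescribes the genus. The numbers of curves on blow-ups of the plane can be reached by other means in genus zero \cite{GP} and for at most eight points \cite{Br}, and Parker \cite{Pa} computes the virtual numbers in general. These methods do not describe the limits of curves whose multiple points lie in the torus.

We replace the parallel edges through a multiple point by one object, called a bundle, and weight it by a count of broken trees in a half-plane. This gives the following results.
\begin{itemize}
\item Theorem \ref{t2} determines the exact number of lifts of a regular tropical curve with bundles and given limit curves. The surface, the genus, the multiplicities and the edge weights are arbitrary. Condition (A5) is not needed: the vanishing of $H^1$ required there becomes a conclusion.
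\item For $s$ parallel edges of weight $1$, condition (T7) reads $\alpha>\alpha_1+\dots+\alpha_{s-2}+2\alpha_{s-1}$. We replace it by $\alpha>\alpha_1+\dots+\alpha_{s-1}$, show that this is sharp, and count the curves which remain when it fails (section \ref{stars}).
\item Theorem \ref{t3} answers Shustin's question for vertical configurations of points and $h$-transverse polygons, in two ranges. It lists all the tropical limits, and the weight of each is the number of curves having that limit.
\end{itemize}
For the plane, the last result has the following consequence.

\begin{theorem}\label{t1}
Let $2\le m_1,\dots,m_k\le m$ and $\delta\ge0$, and put
$$g=\binom{d-1}2-\sum_i\binom{m_i}2-\delta,\qquad
\sigma=\frac{d(d+3)}2-\sum_i\binom{m_i+1}2-\delta .$$
Suppose that $g\ge0$, and that either $k=1$ or $\sigma\ge2(\delta+m)d$. Consider the irreducible plane curves of degree $d$ and genus $g$ which have multiplicities $m_i$ at $k$ generic points and pass through $\sigma$ more generic points. Their number is $\sum_QM(Q)$, where $Q$ runs over the floor curves of section \ref{floor} and $M(Q)\in\Z_{\ge0}$ is given by (\ref{weight}).
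\end{theorem}

Thus, for bounded $m$ and $\delta$, the multiple points may impose all but $O(d)$ of the $d(d+3)/2$ conditions.

We do not obtain a correspondence for all genera and multiplicities at once. The conclusions of Theorem \ref{t3} for all data would give $\sum m_i\le3d+g-1$ for every irreducible plane curve through very general points. This would exclude curves of self-intersection $\le-2$ on very general blow-ups of the plane, a part of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture which, to our knowledge, is open. Also, Theorem \ref{t2} requires nondegenerate limit curves and generic distances within a bundle, so some degenerate cases allowed in \cite{Sh} are not covered. We do not compute Welschinger signs.

Several tools are borrowed. The coordinate change along an edge is Shustin's refinement \cite{Sh0,Sh}. The rules for broken trees come from scattering diagrams and broken lines \cite{GPS,Gr}. The deformation argument follows \cite{NS}, and floors are due to Brugall\'e and Mikhalkin \cite{BM}. We also use the Euler derivatives of \cite{DT}, and our distribution of multiple points among the rows of a polygon resembles the reduction method of \cite{DJ}.

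\bigskip
{\bf Preliminary notations and definitions.} Let $\K=\bigcup_N\C((t^{1/N}))$. We write $\val$ for the order in $t$ (the sign is opposite to that in \cite{Sh}) and $\ini$ for the leading coefficient. A map from a curve to the torus is a pair $f=(x,y)$ of nonzero rational functions. Its {\bf order vector} at a point consists of the orders of $x$ and $y$, and its {\bf punctures} are the points where this vector is nonzero. The {\bf weight} of an integral vector is its lattice length.

We use the following facts about the Berkovich space $C^\an$ of a smooth projective curve $C$ over $\K$, taken over the completion of $\K$ (see \cite{BPR,ABBR}).
\begin{enumerate}
\item[(B1)] A point $P$ of type 2 has a complex residue curve $C_P$, whose points are the directions at $P$. For a rational function $G\ne0$, the function $\val G$ is piecewise affine. Its slope in a direction at $P$ is the order, at that point of $C_P$, of the reduction $\overline G$ of $t^{-\val G(P)}G$.
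\item[(B2)] Let $V$ be a finite nonempty set of points of type 2. For a component $U$ of $C^\an\setminus V$, let $R_U$ be the number of directions leading from $V$ into $U$. The degree of ${\rm div}\,G$ in $U$ is the sum of the slopes of $\val G$ in these directions. Let $g_U$ be $b_1(U)$ plus the sum of the genera of the residue curves in $U$. Then
\begin{equation}\label{genus}
g(C)-1=\sum_{P\in V}(g(C_P)-1)+\sum_U(g_U+R_U-1).
\end{equation}
\item[(B3)] If $g_U=0$ and $R_U=1$ or $2$, then $U$ is a disc or an annulus. If this holds for all $U$, then $V$ is the set of components of the special fibre of a semistable model, and an annulus of length $\ell$ gives a node $zz'=t^\ell$.
\end{enumerate}

{\bf Organization of the material.} Section \ref{trop} introduces tropical curves with bundles and their weights. Section \ref{patch} contains the patchworking theorem, and section \ref{corr} the correspondence theorem.

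\section{Plane tropical curves with bundles}\label{trop}

\subsection{Broken trees}

Fix $\rho\ge1$ pairs $(\alpha_r,W_r)\in\Q\times\Z$ and an integer $m\ge1$ with $|m-\rho|\le1$. These data are {\bf generic} if the $\alpha_r$ satisfy no nontrivial linear relation with integral coefficients of absolute value at most $2(\rho+1)(1+\sum|W_r|)$.

A {\bf broken tree} is a tree with $\rho$ labelled sources, oriented towards one output edge and mapped to the $(\xi,\eta)$-plane. Each edge has positive length and runs along a nonzero integral vector attached to it. Source $r$ lies at $(\alpha_r,0)$ and emits an edge with vector $(W_r,1)$. The inner vertices lie in the half-plane $\eta>0$ and are of two sorts.
\begin{itemize}
\item A {\bf junction} has linearly independent incoming vectors $u_1,u_2$ and the outgoing vector $u_1+u_2$. Its weight is $|\det(u_1,u_2)|$.
\item A {\bf bend} lies on the line $\xi=0$. It has an incoming vector $(a,b)$ and the outgoing vector $(a,b-k)$, where $1\le k\le|a|$. Its weight is $\binom{|a|}k$.
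\end{itemize}
The numbers $k$ must add up to $m$. The weight of a tree is the product of the weights of its inner vertices, and $N$ denotes the sum of the weights of all broken trees. This sum is finite, since the combinatorial type of a tree determines its vertices one after another.

The {\bf moment} $\xi b-\eta a$ of an edge with vector $(a,b)$ is constant along the edge, additive at junctions and unchanged at bends. So the output has vector $(\sum W_r,\rho-m)$ and moment $\sum\alpha_r$. If $m\le\rho$, we take it to be a ray. If $m=\rho+1$, it stops on the line $\eta=0$, at $\xi=-\sum\alpha_r$.

\begin{lemma}\label{l1} For generic data the following holds.
\begin{enumerate}
\item[(i)] If $\rho=1$, then $N=\binom{|W_1|}m$ when $\alpha_1W_1<0$, and $N=0$ otherwise.
\item[(ii)] If $\rho=2$, $m=1$ and $W_2=-W_1$, then $N=W_1^2$ when $\alpha_1W_1<0$ and $\alpha_2W_2<0$, and $N=0$ otherwise.
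\item[(iii)] Let $m=s$, and let the pairs be $(-\alpha,s),(\alpha_1,-1),\dots,(\alpha_s,-1)$, where $\alpha>0$ and $0<\alpha_1<\dots<\alpha_s$. The last pair may be omitted. Then $N=1$ when
\begin{equation}\label{sharp}\alpha>\alpha_1+\dots+\alpha_{s-1},\end{equation}
and $N=0$ otherwise.
\end{enumerate}
\end{lemma}

{\bf Proof.} Part (i) is clear. In (ii) the bend precedes the junction. If it lies on the first ray, then $\alpha_1W_1<0$, and the junction has $\xi=\alpha_1+\alpha_2$, which must have the sign of $W_1$. So exactly one tree exists in the stated case, and none otherwise. Its weight is $|W_1|\cdot|W_1|$.

In (iii), balancing shows that the sum of $|a|$ over the edges crossing a vertical line changes only at the sources. On the line $\xi=0$ it equals $s$. By genericity, no junction and no vertical edge lies on this line. Since $m=s$, every crossing is a bend with $k=|a|$.

Hence the map $(\xi,\eta)\mapsto(\xi,\eta+\max(\xi,0))$ straightens all bends. In the image, source $j$ lies at $(\alpha_j,\alpha_j)$ and emits the vector $(-1,0)$. These horizontal edges must join the path from $(-\alpha,0)$ in the order of $j$, and after $j$ junctions this path has vector $(s-j,1)$. The $j$-th junction is therefore $(\xi_j,\alpha_j)$, where
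$$\xi_j=-\alpha+\alpha_1+\dots+\alpha_{j-1}+(s-j+1)\alpha_j .$$
The horizontal edges have positive length if and only if $\xi_j<\alpha_j$ for all $j$. The tree then lies in the image $\eta>\max(\xi,0)$ of the half-plane. The inequalities for $j=s-1$ and $j=s$ both coincide with (\ref{sharp}) and imply the others. All vertex weights equal $1$. \proofend

\subsection{Definition}

Fix distinct points $p_1,\dots,p_n\in(\K^*)^2$. A {\bf tropical curve with bundles} $Q$ has finitely many vertices $v$, with positions $\bx(v)\in\Q^2$, and the following elements.
\begin{itemize}
\item An {\bf edge} $e$ joins vertices $v,v'$. It has a vector $u\in\Z^2\setminus0$ at $v$, the vector $-u$ at $v'$, and a length $\ell>0$ such that $\bx(v')-\bx(v)=\ell u$. We write $w(e)$ for the weight of $u$, and $\chi_e$ for a primitive character orthogonal to $u$.
\item An {\bf end} $e$ at a vertex $v$ has a nonzero integral vector, and is either {\bf free} or {\bf fixed}. A fixed end comes with $q_e\in\K^*$ such that $\val q_e=\langle\chi_e,\bx(v)\rangle$.
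\item A {\bf mark} of $p_i$ is attached to a vertex with position $\val p_i$. Its vector is zero.
\item A {\bf bundle} $B$ at $p_i$ has a multiplicity $m_B\ge1$ and monomial coordinates $X,Y$ on the torus, scaled so that $p_i=(1,1)$. It has $\rho\ge1$ {\bf incoming roots}. In the coordinates $(\val X,\val Y)$, a root $r$ is attached to a vertex with position $(\alpha_r,0)$ and has an integral vector $(W_r,0)$, possibly zero.
\end{itemize}
There are three kinds of bundles. In the following list, sums run over the incoming roots.
\begin{enumerate}
\item[(I)] $m_B=\rho-1$ and $\sum W_r=0$.
\item[(II)] $m_B=\rho$, and $B$ carries a free end with vector $(\sum W_r,0)\ne0$.
\item[(III)] $m_B=\rho+1$, and $B$ has one more root, called {\bf returning}, with $\alpha=-\sum\alpha_r$ and $W=-\sum W_r$.
\end{enumerate}
Kind (III) extends the midpoint condition of \cite{MMS}, which is the case $m_B=2$.

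The edges, ends, marks and roots at a vertex are its {\bf flags}. Each vertex must have at least three flags, and their vectors must add up to zero. Let $\Gamma$ be the graph whose nodes are the vertices and the bundles, joined by the edges and the roots. We require $\Gamma$ to be connected, and call $g=b_1(\Gamma)$ the {\bf genus} of $Q$.

\subsection{Regular curves and their weights}

We call $Q$ {\bf regular} if it satisfies two conditions.
{\it\begin{enumerate}
\item[(Q1)] For each bundle, the pairs $(\alpha_r,W_r)$ of the incoming roots are generic.
\item[(Q2)] Orient the incoming roots towards their bundles, and the returning roots away from them. The edges can be oriented so that $\Gamma$ has no oriented cycle and, at each vertex,
$$\#\{\text{outgoing edges}\}+\#\{\text{free ends}\}=1+\#\{\text{marks}\}+\#\{\text{returning roots}\}.$$
\end{enumerate}}
The curves in \cite[Theorem 2]{Sh} are regular curves without bundles: make each marked point a vertex, and give two marks to a marked trivalent vertex. Summing the equality in (Q2) over the vertices gives
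\begin{equation}\label{dim}
\#\{\text{marks}\}+\sum_Bm_B=\#\{\text{free ends}\}+g-1 .
\end{equation}

Let $N(B)$ be the number $N$ for the incoming roots of $B$ and $m=m_B$. The {\bf weight} of a regular curve is
\begin{equation}\label{weight}
M(Q)=\prod_{\text{edges}}w(e)\cdot\prod_{\text{bundles}}N(B).
\end{equation}

\section{Patchworking theorem}\label{patch}

\subsection{Patchworking data}

Let $Q$ be regular of genus $g$. {\bf Limit curves} for $Q$ are maps $f_v$ from $\PP^1_\C$ to $(\C^*)^2$, one for each vertex. Each $\PP^1$ carries distinct special points indexed by the flags at $v$. The order vector of $f_v$ at a special point is the vector of the flag, and there are no other punctures. For a bundle at $p_i$, we write $\overline X,\overline Y$ for its two characters evaluated on $f_v/\ini p_i$. We impose the following conditions.
{\it\begin{enumerate}
\item[(L1)] Each $f_v$ is an immersion outside its punctures.
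\item[(L2)] At the two special points of an edge $e$, the character $\chi_e$ takes the same value. At a fixed end it takes the value $\ini q_e$. At a mark of $p_i$, one has $f_v=\ini p_i$.
\item[(L3)] At each root, $\overline Y-1$ has a simple zero.
\item[(L4)] For each bundle of kind (III), one has $\prod_rA_r=1$. Here $r$ runs over all its roots, and $A_r$ is the value of $\overline X(\overline Y-1)^{-W_r}$ at $r$.
\end{enumerate}}

A {\bf lift} of these data consists of a smooth projective curve $C$ of genus $g$ over $\K$, a map $f$ from $C$ to the torus, and distinct points $P_v\in C^\an$ of type 2 with identifications $C_{P_v}\simeq\PP^1$, subject to the following requirements.
\begin{itemize}
\item One has $\val f(P_v)=\bx(v)$, and the reduction of $f$ at $P_v$ is $f_v$.
\item Two distinct directions at the points $P_v$ lead into the same component of $C^\an\setminus\{P_v\}$ exactly when they belong to one edge or to one bundle.
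\item The punctures of $f$ correspond to the ends. Each lies in the component given by its end or its bundle, and has the vector of the end as order vector. At a fixed end, $\chi_e\circ f=q_e$.
\item The component of a mark of $p_i$ meets $f^{-1}(p_i)$. In the component $U_B$ of a bundle at $p_i$, the scheme $f^{-1}(p_i)$ has length at least $m_B$.
\end{itemize}
Lifts are counted up to isomorphism. By (\ref{genus}), all components have $g_U=0$. By (B1), the tropicalization of a lift is determined by $Q$. It consists of the edges and the ends at the vertices and, for each bundle, of the line $\val Y=0$ with the weight $\sum_{\alpha_r<\xi}W_r+\max(0,-\sum_rW_r)$ at the point $\xi$, where all roots are included.

\subsection{Statement}

\begin{theorem}\label{t2}
A regular curve $Q$ with limit curves satisfying (L1)--(L3) has exactly $M(Q)$ lifts if (L4) holds, and none otherwise. Each lift is an immersion, and $f^{-1}(p_i)\cap U_B$ consists of $m_B$ distinct points for every bundle $B$ at $p_i$. Moreover,
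$$H^0(C,\omega_C(D-Z))=H^1(C,\omega_C(D-Z))=0,$$
where $D$ is the divisor of the free ends, and $Z$ is the divisor of the preimages of the points $p_i$ given by the marks and bundles.
\end{theorem}

The points $p_i$ need not be generic, and several of them may have the same valuation.

\subsection{Proof of Theorem \ref{t2}}

We show that a lift determines a broken tree for each bundle, together with some complex data. We then count these data and prove that each choice comes from exactly one lift.

\medskip
{\bf Step 1.} Consider a lift and a bundle $B$ at $p_i$. Choose an effective divisor $Z_B$ of degree $m_B$ in $f^{-1}(p_i)\cap U_B$. The function $Y-1$ has no poles in $U_B$. By (L3), its valuation is $0$ at each root and has slope $1$ there. Hence this valuation is positive on $U_B$, and the number of zeros of $Y-1$ in $U_B$ is the number of roots. So its divisor in $U_B$ is $Z_B$ for kinds (II) and (III), and is $Z_B+P_0$ for kind (I).

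The roots, the zeros of $Y-1$ and the puncture, if any, span a tree in $U_B$. By (B1), the map
$$(\xi,\eta)=(\val X,\val(Y-1))$$
is balanced on this tree, and so are the moments of its edges. The legs leading to $Z_B$ lie on the line $\xi=0$ and have moment zero. For kind (I) this gives $\val X(P_0)=\sum\alpha_r\ne0$, so that $f(P_0)\ne p_i$. In all cases, therefore, $Z_B$ is the whole fibre in $U_B$.

Take $P_0$, the puncture, or the returning root as the output. Let $T$ be the subtree spanned by the incoming roots and the output. If $S\ne\emptyset$ is the set of incoming roots preceding an edge of $T$, this edge has moment $\alpha_S=\sum_{r\in S}\alpha_r\ne0$. Its vector $(a,b)$ is thus nonzero, and $|a|\le\sum|W_r|$, $|b|\le\rho+1$.

Edges of $T$ entering one point have disjoint sets $S$, and a linear relation among their vectors gives the same relation among their moments. By (Q1), at most two edges enter a point, and two such edges are independent.

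Suppose that a branch containing points of $Z_B$ leaves $T$ at $P$. It is a disc on which $X$ is invertible, so $\xi(P)=0$. Each edge entering $P$ then has $\alpha_S=-\eta a$. Hence $a\ne0$, and by (Q1) there is only one such edge. The reduction of $X$ at $P$ is therefore $z^a$ in a suitable coordinate. As $z^a-1$ has $|a|$ simple zeros, there are $k\le|a|$ such branches at $P$, and each contains just one point of $Z_B$, with multiplicity one. Thus $Z_B$ is reduced and $T$ is a broken tree.

\medskip
{\bf Step 2.} Fix a broken tree for each bundle, and let $\widehat\Gamma$ be obtained from $\Gamma$ by replacing the bundles with their trees. It is oriented without cycles. On a tree, and at both ends of the edge of a root, we use $(X,Y-1)$ as torus coordinates. To each bend we attach $k$ unlabelled fixed ends, with vector $(0,1)$ and prescribed value $X=1$. For kinds (I) and (II) the output is a free end.

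A {\bf gluing} for an edge of $\widehat\Gamma$ with vector $u$ is a pair of local coordinates $z,z'$ at its two special points, in which the two limit curves have leading terms $cz^u$ and $c(z')^{-u}$ with the same $c\in(\C^*)^2$. The pair is taken to first order and up to $(z,z')\sim(\lambda z,\lambda^{-1}z')$. A {\bf refined limit} consists of the trees, of limit curves at their inner vertices, and of gluings for all edges of $\widehat\Gamma$.

A lift has a refined limit. Indeed, an invertible function on an open annulus has one dominant monomial, so the coordinates of a node $zz'=t^\ell$ give a gluing.

By (L2), an edge of $Q$ has $w(e)$ gluings. On a tree we proceed from the sources, choosing each limit curve together with the gluings of its incoming edges.
\begin{itemize}
\item At a junction the curve is $cz^{-u_1}(1-z)^{-u_2}$, with local coordinates $\lambda_1z$ and $\lambda_2(1-z)$. The points $c\lambda_1^{u_1}$ and $c\lambda_2^{u_2}$ are prescribed. There are $|\det(u_1,u_2)|$ solutions $(c,\lambda_1,\lambda_2)$.
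\item At a bend, the gluing fixes a coordinate $z$ which is $0$ at the incoming point and $\infty$ at the outgoing one. The curve is
$$\Big(c_1z^{-a},\ c_2z^{-b}\prod_{j=1}^k(1-z/\zeta_j)\Big),$$
where $c_1,c_2$ are prescribed and the $\zeta_j$ are distinct roots of $\zeta^a=c_1$. There are $\binom{|a|}k$ choices.
\end{itemize}
All these curves are immersions.

It remains to glue the returning roots. Their vectors $(W,1)$ are primitive, so each has at most one gluing. To a special point with leading term $(c_1z^a,c_2z^b)$ assign the symbol $(-1)^{ab}c_1^bc_2^{-a}$. An edge with primitive vector has a gluing exactly when its two symbols are mutually inverse. By Weil reciprocity, the product of the symbols on each limit curve of the tree is $1$. The symbols of glued points are mutually inverse, the fixed ends have symbol $1$, and a root has symbol $(-1)^{W_r}A_r$ on the curve $f_v$. Since the $W_r$ of all the roots add up to zero, the last gluing exists if and only if (L4) holds.

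Summing over the trees, we find $M(Q)$ refined limits if (L4) holds, and none otherwise.

\medskip
{\bf Step 3.} Fix a refined limit, and join its curves $C_v$ into a nodal curve $C_0$ with dual graph $\widehat\Gamma$ and arithmetic genus $g$. Choose $\tau=t^{1/N}$ so that the $p_i$ and $q_e$ are defined over $\C((\tau))$, and all positions and lengths have denominator $N$. On $C_v$ we divide each monomial by the power of $t$ prescribed by the position of $v$.

Near each point of $C_0$, choose a basis $\chi_1,\chi_2$ of monomials and local coordinates in which the limit curves are given by the following formulas with $\tau=0$:
\begin{equation}\label{model}
\chi_2=\varphi,\qquad
\chi_1=\begin{cases}
cz^w\ \text{on }C_v,\quad c(z')^{-w}\ \text{on }C_{v'},&\text{at a node }zz'=t^\ell,\\
cz^w,&\text{at an end},\\
c+z,&\text{elsewhere}.
\end{cases}
\end{equation}
Here $\varphi$ is an invertible holomorphic function, and $(z,z')$ represents the chosen gluing. The last line uses that the limit curves are immersed. At a root we take $\chi_1=Y-1$ and $\chi_2=X(Y-1)^{-W}$. On a punctured neighborhood of the root, these coordinates are equivalent to $X,Y$.

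An {\bf $n$-lift} of an open subset of $C_0$, in the classical topology, is a flat deformation over $\C[\tau]/(\tau^{n+1})$, together with deformations of the limit maps outside the nodes and ends, which is locally of the form (\ref{model}) with a deformed $\varphi$. At a mark, the graph of $\varphi$ must pass through $p_i$. At a fixed end, $\varphi(0)$ must have the prescribed value.

In (\ref{model}), the function $\chi_1$ determines the deformed coordinates $z,z'$. Hence $n$-lifts have no automorphisms and are classified locally by $\varphi$. An $(n-1)$-lift always extends locally. Two extensions differ by $\varphi\mapsto\varphi+\tau^n\psi$, where $\psi\in{\cal O}_{C_0}$ vanishes at the marks and fixed ends. Away from the special points, this difference is the normal vector field $\psi\,\partial/\partial\chi_2$, which does not depend on the chart. So the extensions form a torsor under a line bundle ${\cal N}$ on $C_0$.

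Contraction with the invariant $2$-form of the torus of $v$ identifies normal fields on $C_v$ with $1$-forms. At the point of an edge or of an end, $\chi_2\,\partial/\partial\chi_2$ gives $\pm w\,dz/z$. At a root on a vertex of $Q$, this field is $X\partial/\partial X$ and gives $\pm d\log\overline Y$, which is regular and nonzero by (L3). Therefore, for a vertex of $Q$,
$${\cal N}|_{C_v}\simeq\omega_{C_v}(\text{edges}+\text{free ends}-\text{marks}).$$
In the same way, ${\cal N}$ has degree $1$ at a junction and degree $0$ at a bend. By (Q2), in all cases
$$\deg{\cal N}|_{C_v}=\#\{\text{edges of }\widehat\Gamma\text{ entering }v\}-1 .$$
Induction along the acyclic orientation shows that a section of ${\cal N}$ vanishes on every component. Since $\deg{\cal N}=g-1$, Riemann--Roch gives $H^0({\cal N})=H^1({\cal N})=0$. Thus $C_0$ has exactly one $n$-lift for each $n$.

\medskip
{\bf Step 4.} By GAGA and Grothendieck's existence theorem, these deformations come from a projective curve over $\C[[\tau]]$, with smooth generic fibre $C$ of genus $g$. In (\ref{model}), each of $x,y$ is a unit times a monomial in $z,z',\tau$. It thus gives compatible trivializations of the line bundle of a Cartier divisor supported on $C_0$ and on the ends. By the same theorems, $x$ and $y$ are rational functions on $C$. Formulas (\ref{model}) show that they define an immersion, and that it is a lift with the given refined limit. The fixed ends at the bends are its points with $X=Y=1$.

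Conversely, take a lift with this refined limit. By (B3), the vertices of $\widehat\Gamma$ define a semistable model, over $\C[[\tau]]$ after increasing $N$. Near a node or an end, $\chi_1$ is $z^w$ times a unit, and $\chi_2$ is a unit. Extracting a $w$-th root brings the model to the form (\ref{model}). Its truncations are therefore the $n$-lifts found above, and the lift is unique.

Finally, the local generators of ${\cal N}$ define a line bundle on the whole model, whose generic fibre is $\omega_C(D-Z)$. The vanishing follows by semicontinuity. \proofend

\subsection{Parallel edges of weight one}\label{stars}

We now specialize to the situation of condition (T7) in \cite{Sh}. Let $Q$ be a regular curve without bundles, each vertex of which is a marked point on an edge or on an end, an unmarked trivalent vertex with non-parallel vectors, or a star.

A {\bf star} is an unmarked vertex with one outgoing edge or free end, one incoming edge or fixed end with vector $u_0$, and $s\ge2$ incoming edges with a common primitive vector $u$, where $c=|\det(u,u_0)|\ne0$. These $s$ edges have length $\alpha$ and come from $s$ marks of one point $p_i$. Beyond the marks they continue to trivalent vertices, at distances $\alpha_1<\dots<\alpha_s$. The last one may instead be a free end. We assume that these distances are generic, so that the bundles below satisfy (Q1).

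The weight of such a curve in \cite{Sh} is
$$M_0(Q)=\prod_{\text{trivalent }v}|\det(v)|\cdot\prod_{\text{stars}}c^s\cdot\prod_{\text{fixed ends}}w(e)^{-1},$$
where $\det(v)$ is the determinant of two vectors at $v$. Choose a partition $\Pi$ of $\{1,\dots,s\}$ for each star, and replace the edges and marks of each block $J$ by a bundle of multiplicity $|J|$. We obtain a regular curve with the same genus and the same image in $\R^2$.

\begin{corollary}
The total number of lifts of these curves, over all partitions and all limit curves, equals
$$M_0(Q)\prod_{\text{stars}}\Big(c^{-s}\sum_\Pi c(c-1)\cdots(c-|\Pi|+1)\Big).$$
The sum runs over the partitions in which every block $J$ satisfies $\alpha>\sum_{j\in J,\ j<\max J}\alpha_j$. This number equals $M_0(Q)$ if and only if (\ref{sharp}) holds at every star.
\end{corollary}

{\bf Proof.} We count limit curves together with the gluings of their incoming edges, following the orientation. A fixed end acts like an incoming edge for which no gluing is chosen, which divides the count by its weight. A marked vertex has one limit curve.

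A trivalent vertex contributes $|\det(v)|$, as in Step 2; a root with $W=\pm1$ acts there like an edge of weight one. At such a root (L3) holds, since $\overline Y$ has a single zero and a single pole.

At a star, the gluing of $u_0$ fixes a coordinate in which
$$\overline Y=c_2z^{\pm c},\qquad\overline X=c_1z^a\prod_{J\in\Pi}(1-z/\zeta_J)^{|J|}.$$
The $\zeta_J$ are distinct solutions of $\overline Y=1$, which gives $c(c-1)\cdots(c-|\Pi|+1)$ choices. Conditions (L1) and (L3) hold. Theorem \ref{t2} and Lemma \ref{l1}(iii) now give the formula.

The sum over all partitions is $c^s$, and the partition with one block contributes $c>0$. Its inequality is (\ref{sharp}), which implies those of all other blocks. \proofend

\begin{remark}\rm
Inequality (\ref{sharp}) cannot be weakened by any other construction. Suppose that $c=1$, that the trivalent vertices beyond the marks have determinant $\pm1$, and that nothing else meets the segment $[-\alpha,\alpha_{s-1}]$. Let $F=\sum_kF_k(Y)X^k$ define any curve with this tropicalization, and let $\nu_k$ be the least valuation of a coefficient of $F_k$. After normalization, $\nu_0=0$, $\val F_1(1)=\nu_1=\alpha$, $\nu_k>\alpha$ for $k>1$, and $\nu_k\ge\alpha_1+\dots+\alpha_{s-1}$ for $k\le1-s$. If $\alpha<\alpha_1+\dots+\alpha_{s-1}$, the reduction of $F(X,1)$ involves only the $s$ exponents $2-s,\dots,1$. It cannot have a root of order $s$ at $X=1$, so $p_i$ is not an $s$-fold point. This argument is of the type used in \cite{Ka}. For $s=2$ the condition appears in \cite{MMS}.
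\end{remark}

\section{Correspondence theorem}\label{corr}

\subsection{Floor curves}\label{floor}

Let $\Delta$ be an {\bf $h$-transverse} lattice polygon: each of its sides is horizontal or has a direction $(a,1)$ with $a\in\Z$. Let $[0,d]$ be its projection to the vertical axis, and let $w_k$ be the length of its $k$-th row, $0\le k\le d$. Fix $g\ge0$ and positive integers $m_1,\dots,m_n$ with
$$\sum_im_i=|\partial\Delta\cap\Z^2|+g-1 .$$
We call $p_i$ {\bf simple} if $m_i=1$, and {\bf multiple} otherwise.

The {\bf height} of a point is $-\val y$. We take a {\bf vertical configuration} of points $p_i=(x_i,y_i)$. This means that $\val x_i=0$, that the residues $\overline x_i=\ini x_i$ are distinct, and that the heights $h_i$ satisfy no nontrivial linear relation with integral coefficients of absolute value at most $\Lambda$. Here $\Lambda>d+1$ is a sufficiently large constant depending only on $\Delta$.

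Let ${\cal C}$ be the set of reduced irreducible curves with Newton polygon $\Delta$, of geometric genus at most $g$, which have multiplicity at least $m_i$ at $p_i$ for all $i$.

A {\bf floor curve} is a regular tropical curve with bundles, without edges and fixed ends, which satisfies the following conditions.
{\it\begin{enumerate}
\item[(F1)] Each vertex lies on the vertical axis and has exactly two ends, with vectors $(1,*)$ and $(-1,*)$. A bundle at $p_i$ has $X=y_i/y$ and $Y=x/x_i$. The vectors of all the ends are the primitive inner normals to the sides of $\Delta$, each repeated according to the lattice length of its side.
\item[(F2)] The number of marks of $p_i$ and the multiplicities of the bundles at $p_i$ add up to $m_i$.
\item[(F3)] The marks and roots at a vertex belong to distinct points $p_i$. Unless the vertex has a mark of a simple point, at most one of them belongs to a multiple point.
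\end{enumerate}}
A floor curve has $d$ vertices, and has genus $g$ by (\ref{dim}). By (Q2), each vertex has exactly one flag which is a mark or a returning root. By (F3), the incoming roots of a bundle at a multiple point lie on vertices marked by simple points. So a vertex has height $h_i$ if it has a mark of $p_i$, and height
\begin{equation}\label{return}h_i-\sum_{j\in S}(h_j-h_i)\end{equation}
if it has the returning root of a bundle at $p_i$, where $S$ is a nonempty set of simple points. Distinct bundles at $p_i$ have disjoint sets $S$. Hence two vertices have equal heights only if both are marked by the same multiple point.

\subsection{Statement}

Put $\delta=|{\rm Int}\,\Delta\cap\Z^2|-g-\sum_i\binom{m_i}2$. For $\delta\ge0$, a {\bf packing} consists of rows $0\le k_-\le k_+\le d$ and of a row $k_i$ for each multiple point, such that
$$k_-+\delta+m_i\le k_i<k_+-\delta,\qquad w_k-\lambda_k\ge\delta\quad\text{for }k_-\le k\le k_+ .$$
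Here $\lambda_k=\sum_i\lambda_{ik}$, summed over the multiple points. The numbers $\lambda_{ik}$ equal $m_i,m_i-1,\dots,1$ for $k=k_i,k_i-1,\dots,k_i-m_i+1$, and are zero for other $k$. The number of simple points is then
\begin{equation}\label{simple}\sigma=d+\sum_k(w_k-\lambda_k)-\delta .\end{equation}
Let $H_1<\dots<H_\sigma$ be their heights, and put $n_k=k+\sum_{l<k}(w_l-\lambda_l)$. A vertical configuration is {\bf adapted} to the packing if all heights are positive, the ratio of any two consecutive heights is at least $\Lambda+1$, and
$$H_{n_{k_i}}<h_i<H_{n_{k_i}+1}\quad\text{for every multiple point.}$$
Every packing has adapted configurations.

\begin{theorem}\label{t3}
Suppose that either
\begin{enumerate}
\item[(a)] at most one of the points is multiple, or
\item[(b)] the configuration is adapted to a packing.
\end{enumerate}
Then every curve in ${\cal C}$ is the image of a lift of exactly one floor curve, and each floor curve $Q$ gives exactly $M(Q)$ curves of ${\cal C}$. The set ${\cal C}$ is finite, and
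$$|{\cal C}|=\sum_Q\ \prod_{B}N(B).$$
Every curve in ${\cal C}$ has genus $g$, is immersed in the torus, and has exactly $m_i$ branches at $p_i$.
\end{theorem}

\subsection{Proof of Theorem \ref{t3}}

Steps 1--4 attach a floor curve to each curve of ${\cal C}$. Step 5 treats the converse.

\medskip
{\bf Step 1.} Let $C$ be the normalization of a curve in ${\cal C}$, with its map $f=(x,y)$. Choose effective divisors $Z_i\subset f^{-1}(p_i)$ of degree $m_i$. The function $x$ has degree $d$. Call the preimages $\phi\in C^\an$ of the Gauss point under $x$ the {\bf floors}. Write $h(\phi)$ for the height of a floor, $g_\phi$ for the genus of $C_\phi$, and $d_\phi$ for the degree of $\overline x$ on $C_\phi$. Then $\sum d_\phi=d$.

A component $U$ of the complement of the floors is finite over a residue disc of the $x$-line. Its degree is $d_U=\sum_re_r$, where $r$ runs over the directions into $U$ and $e_r$ is the ramification index of $\overline x$ at $r$. The component meets at most one $Z_i$. Let $m_U\le d_U$ be the degree of $\sum Z_i$ in $U$. Let $a_U$ be the number of zeros and poles of $y$ in $U$ at which $x\ne0,\infty$, counted with multiplicity. Put
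\begin{equation}\label{eps}
\eps_U=m_U-(g_U+R_U-1+a_U)=\sum_r(e_r-1)+1-(d_U-m_U)-a_U-g_U .
\end{equation}
Since $\Delta$ is $h$-transverse, $|\partial\Delta\cap\Z^2|=2d+\sum a_U$. So (\ref{genus}) gives
\begin{equation}\label{total}
\sum_U\eps_U=\sum_\phi(2d_\phi+g_\phi-1)+\big(g-g(C)\big).
\end{equation}

Call $U$ {\bf tight} if it meets $Z_i$ for a multiple point $p_i$, and $m_U=d_U$, $a_U=0$. The norm of $y$ is then invertible on the residue disc, so its valuation is constant. Comparing its values at $x_i$ and at the boundary gives
\begin{equation}\label{tight}\sum_re_r\big(h(\phi_r)-h_i\big)=0,\end{equation}
where $\phi_r$ is the floor of the direction $r$.

\medskip
{\bf Step 2.} We claim that in case (b) {\it there are no tight components, and $d_\phi=1$ for every floor adjacent to a component which meets $Z_i$ for a multiple point.}

Let $F=\sum_kF_k(x)y^k$ define the curve. Let $\nu_k$ be the least valuation of a coefficient of $F_k$, with $\nu_k=\infty$ if $F_k=0$, and put $L_k(h)=\nu_k-kh$. For $F_k\ne0$, the reduction $\overline F_k$ has at most $w_k$ zeros in $\C^*$. The heights of the floors, counted with the degrees $d_\phi$, are the corners of $\min_kL_k$, counted with the changes of slope. We use the following observation.
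\begin{enumerate}
\item[$(*)$] If $F_k\ne0$ and at most $q$ rows $l\ne k$ satisfy $L_l(h_i)\le L_k(h_i)$, then $\overline F_k$ vanishes at $\overline x_i$ to order at least $m_i-q$.
\end{enumerate}
To see this, apply to $F$ the operators $y\,\partial/\partial y-l$ for these rows. The result has multiplicity at least $m_i-q$ at $p_i$. After the substitution $y=y_i$, its reduction is a nonzero multiple of $\overline F_k$.

Fix $j\in[k_-,k_+]$. Define $\nu'_0=0$ and
$$\nu'_k-\nu'_{k-1}=\begin{cases}H_{n_k},&1\le k\le j,\\ H_{n_k-\delta},&j<k\le d,\end{cases}
\qquad L'_k(h)=\nu'_k-kh .$$
These differences increase strictly, because $w_j-\lambda_j\ge\delta$. For $k\ne j$, the open interval on which $L'_k$ is the unique minimum contains the heights of exactly $w_k-\lambda_k$ simple points. At a multiple point, the growth of the heights gives
$$L'_{k_i}(h_i)<L'_{k_i-1}(h_i)<\dots<L'_0(h_i)<L'_l(h_i)\quad\text{for all }l>k_i .$$

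Let $J$ be the set of rows which minimize $\nu_k-\nu'_k$. For $k\in J$ we have $L_l-L_k\ge L'_l-L'_k$ for all $l$, strictly if $l\notin J$. By $(*)$, the polynomial $\overline F_k$ then has a zero of order at least $\lambda_{ik}$ at each multiple point. If $k\ne j$, it also vanishes at the $w_k-\lambda_k$ simple points above.

Suppose that $j\notin J$. Then some $k\in J$ has a neighboring row $k'\notin J$. The simple point at whose height $L'_k=L'_{k'}$ gives one more zero of $\overline F_k$. This makes $w_k+1$ zeros, which is impossible. Hence $j\in J$.

Thus, for every $j\in[k_-,k_+]$, the polynomial $\overline F_j$ has the zeros of orders $\lambda_{ij}$, and $L_j$ is the unique minimum wherever $L'_j$ is. It follows that for $k_-<k\le k_+$ the rows $k-1$ and $k$ are separated by a single floor $\phi_k$, of degree one, with
$$H_{n_k-\delta}\le h(\phi_k)\le H_{n_k}.$$

At most $d$ simple points lie at the heights of floors. Each of the others gives a zero of some $\overline F_k$ by $(*)$. Together with the zeros at the multiple points, this accounts for at least $\sum w_k-\delta$ zeros, by (\ref{simple}). So there are at most $\delta$ further zeros.

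Let $U$ meet $Z_i$ for a multiple point. If $U$ contains a point at whose height $L_k$ is the unique minimum, then the equation $F=0$ gives $\overline F_k(\overline x_i)=0$. Suppose that $U$ is adjacent to a floor other than the $\phi_k$. Since $U$ is connected, this vanishing then holds for all $k\in[k_-,k_-+\delta]$ or for all $k\in[k_+-\delta,k_+]$. These rows have $\lambda_k=0$, so we get $\delta+1$ further zeros, a contradiction.

Therefore each floor adjacent to $U$ is some $\phi_k$. Its height is positive, and is either less than $h_i$ or greater than $\Lambda h_i$. As $U$ has at most $d$ adjacent floors, (\ref{tight}) cannot hold. The claim is proved.

\medskip
{\bf Step 3.} We bound the left side of (\ref{total}) by distributing charges among the floors.
\begin{itemize}
\item If $U$ meets $Z_j$ for a simple point, then $\eps_U\le1$. In case of equality, $U$ is a disc on which $y$ is invertible, so its floor has height $h_j$. We call this floor {\bf pinned}, and $U$ gives it charge $1$. A floor is pinned at most once.
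\item If $U$ meets $Z_i$ for a multiple point, it gives charge $e_r-1$ to $\phi_r$ for each $r$. If $U$ is tight, then some $\phi_r$ is not pinned, by (\ref{tight}) and the genericity of the heights. In this case $U$ gives one more unit to one such $\phi_r$.
\end{itemize}
No other charges are given. By (\ref{eps}), each $U$ gives a total of at least $\eps_U$.

Each floor receives at most $d_\phi$. In case (b), Step 2 shows that the only charges come from pins. In case (a), the indices $e_r$ of the directions at $\phi$ over the multiple point add up to $d_\phi$. So a pinned floor receives at most $1+(d_\phi-1)$, and any other floor receives at most $\sum e_r=d_\phi$.

Comparison with (\ref{total}) gives
$$\sum_\phi(d_\phi+g_\phi-1)+\big(g-g(C)\big)\le0 .$$
Hence $g(C)=g$, and $d_\phi=1$, $g_\phi=0$ for all floors. Moreover, each floor receives exactly $1$, and each $U$ gives exactly $\eps_U$.

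\medskip
{\bf Step 4.} Now all $e_r$ equal $1$, so $d_U=R_U$, and (\ref{eps}) leaves the following possibilities. In each of them $g_U=0$; for $R_U=1$ this holds because $U$ is isomorphic to a residue disc.
\begin{itemize}
\item If $m_U=0$, then $U$ is a disc and $a_U=0$. The discs over $0$ and $\infty$ give two ends at each floor, as in (F1).
\item If $m_U>0$ and $\eps_U=0$, then $(m_U,a_U)$ is $(R_U-1,0)$ or $(R_U,1)$. This gives a bundle of kind (I) or (II).
\item If $\eps_U=1$ and $R_U=1$, we get a mark.
\item If $\eps_U=1$ and $R_U>1$, then $U$ is tight. By (\ref{tight}), it gives a bundle of kind (III), with the returning root on the charged floor.
\end{itemize}
Here $W_r$ is the order of $1/\overline y$ at $r$, so $|W_r|$ is at most the width of $\Delta$. With the floors as vertices, we obtain a tropical curve with bundles $Q$ satisfying (F1)--(F3). For (F3) in case (b), note that all floors are pinned.

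We check that $Q$ is regular. The equality in (Q2) holds because each floor has charge $1$. A marked vertex is a source of $\Gamma$. A vertex with a returning root leads only to bundles at simple points, which are sinks. So there are no oriented cycles.

For a bundle at a multiple point, the incoming $\alpha_r$ are differences $h_j-h_i$ with distinct simple $j$, and (Q1) holds. For a bundle at a simple point $p_j$, the heights of the adjacent vertices do not involve $h_j$, by (\ref{return}). So (Q1) can fail only if the bundle has two roots at equal heights. But then the height is constant on the annulus $U$, and hence equals $h_j$, which is impossible.

Thus $Q$ is a floor curve. The reductions of $f$ satisfy (L1)--(L3), and $(C,f)$ is a lift. By Theorem \ref{t2}, they also satisfy (L4).

\medskip
{\bf Step 5.} Let $Q$ be any floor curve. Its limit curves must have the form
$$\overline x=z,\qquad1/\overline y=c_vz^{\theta_v}\prod_r(z-\overline x_{i(r)})^{W_r},$$
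where $r$ runs over the roots at $v$, $p_{i(r)}$ is the point of $r$, and $\theta_v$ is given by the ends. The constant $c_v$ is determined by the mark or, for a returning root, by (L4). By (F3), the special points are distinct. So there is exactly one collection of limit curves satisfying (L1)--(L4), and it has $M(Q)$ lifts.

Assume that $M(Q)>0$. Then distinct vertices differ in height or in limit curve. Indeed, two vertices of equal height are marked by one multiple point, so all their roots belong to simple points. As $\Gamma$ is connected, the first vertex has such a root, and its $W$ is nonzero by Lemma \ref{l1}. The only other possible root at that simple point has $-W$.

It follows that $Q$ has no automorphisms. It also follows that each lift is birational onto its image, because the $d$ points $P_v$ are all the floors, have degree one over the $x$-line, and have distinct images. So the image belongs to ${\cal C}$.

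Finally, the fibre $f^{-1}(p_i)$ consists only of the $m_i$ points given by the marks and bundles. Any other component over the residue disc of $x_i$ is a disc of constant height, attached to a vertex not marked by $p_i$. By (\ref{return}), that height is not $h_i$. The image curve therefore determines the divisors $Z_i$, the floor curve and the lift. Since the $W_r$ are bounded, only finitely many floor curves have $M(Q)>0$. \proofend

\subsection{Proof of Theorem \ref{t1}}

Let $\Delta$ be the triangle of degree $d$, so that row $j$ has length $w_j=d-j$. If $k=1$, we use case (a) of Theorem \ref{t3}. Otherwise we construct a packing with $k_-=0$ and $k_+=d-\delta$, and use an adapted configuration. The hypothesis on $\sigma$ gives $d\ge4(\delta+m)-3$.

Go through the rows $j=d-2\delta-1,\dots,\delta+m$ in decreasing order. Assign multiple points to row $j$ for as long as this keeps $\lambda_j\le w_j-\delta$. The higher rows are not affected. The lower rows are longer and have load at most $\lambda_j$, so they satisfy the same inequality.

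Suppose that a point remains unassigned at the end. Then $w_j-\lambda_j\le\delta+m-1$ in all these rows. The top $2\delta+1$ rows have average length $\delta$, and the bottom $\delta+m$ rows have length at most $d$. Hence
$$\sigma<d+\sum_j(w_j-\lambda_j)\le d+(\delta+m-1)d+(\delta+m)d=2(\delta+m)d,$$
contrary to the hypothesis. So a packing exists.

The vertical configurations with given heights are Zariski dense, and $|{\cal C}|=\sum_QM(Q)$ for all of them. By constructibility, this is the number of curves with Newton polygon $\Delta$ for a generic configuration, over $\K$ and hence over $\C$. A general projective transformation keeps the configuration generic and moves any finite set of curves off the three coordinate points. So, for generic points, all the curves in question have Newton polygon $\Delta$. \proofend

\end{document}
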